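\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\exo}{\mathrm{ex}_{\rightarrow}}
\newcommand{\exc}{\mathrm{ex}_{\circlearrowright}}
\newcommand{\zo}{z_{\rightarrow}}

\title{Ordered and convex geometric tight trees:\\ an exact bound and a logarithmic gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete found the extremal function of short crossing paths in ordered $r$-graphs, and asked which ordered forests have extremal function $O(n^{r-1})$. We answer this question for all tight trees, in all orderings and all uniformities. The extremal function of an ordered tight tree with $k$ edges is either exactly
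\[ \binom nr-\binom{n-k+1}{r} \]
for every $n\ge k+r-1$, or $\Omega(n^{r-1}\log n)$, and configurations of at most four edges decide which. For $r\ge3$ we also characterize the convex geometric tight trees with extremal function $O(n^{r-1})$, and prove the same logarithmic gap. Finally, we determine the order of magnitude of the ordered extremal function of every subgraph of a crossing path.
\end{abstract}

\section{Introduction}

An $r$-graph is \emph{ordered} if its vertices carry a linear order, and \emph{convex geometric} if they carry a cyclic order. Containment must respect the order. We write $\exo(n,F)$ and $\exc(n,F)$ for the largest size of an $F$-free $r$-graph on $n$ vertices in the two settings.

For graphs, the ordered theory was developed by F\"uredi and Hajnal~\cite{FH} and by Pach and Tardos~\cite{PT}. Forests of interval chromatic number two have extremal function $n^{1+o(1)}$~\cite{GL}, but no description of the linear ones is known. Trees are better understood. F\"uredi, Kostochka, Mubayi and Verstra\"ete~\cite{FKMV} proved that an ordered tree with $k$ edges has extremal function either $(k-1)n-\binom k2$ or $\Omega(n\log n)$, and described the linear trees in both settings. Kucheriya and Tardos~\cite{KT} gave the corresponding characterization for connected $0$-$1$ matrices.

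For hypergraphs, F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{F1,F2} studied one ordering of the tight path. The \emph{crossing path} $CP_k^r$ has edges $\{v_j,\dots,v_{j+r-1}\}$ for $0\le j<k$, and its vertices are sorted first by the residue of the index modulo $r$ and then by the index. They proved that
\begin{equation}\label{old}
\exo(n,CP_k^r)=\begin{cases}\binom nr-\binom{n-k+1}{r}&\text{if }k\le r+1,\\[2pt] \Theta(n^{r-1}\log n)&\text{if }k\ge r+2,\end{cases}
\end{equation}
and that in the convex geometric setting the logarithm first appears at $k=2r$. The case $k=r+1$ gives their ordered Erd\H os--Ko--Rado theorem, in which two disjoint alternating edges are forbidden. Anastos, Jin, Kwan and Sudakov~\cite{AJKS} extended that theorem to every interval $r$-partite pair of disjoint edges, and to one family of larger matchings.

The paper~\cite{F1} asks which ordered $r$-uniform forests $F$ satisfy $\exo(n,F)=O(n^{r-1})$. We answer this for all tight trees and for all subgraphs of crossing paths. For tight trees the answer comes with the exact extremal function, and so gives an ordered counterpart of Kalai's conjecture, for which see~\cite{MV}.

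\section{Results}

We identify a hypergraph with its edge set. Forbidden hypergraphs are nonempty and have no isolated vertices, and implied constants may depend on them. The vertices of an edge $e$ of an ordered $r$-graph are $e_1<\dots<e_r$, and we call them its \emph{coordinates}. An ordered $r$-graph is \emph{separated at $i$} if $e_i<f_{i+1}$ for all its edges $e,f$. It is \emph{interval $r$-partite} if it is separated at every $i\in[r-1]$. In that case its \emph{parts} are $A_1<\dots<A_r$, where $A_i$ is the set of $i$th coordinates. Let $\zo(n,F)$ be the largest size of an $F$-free interval $r$-partite $r$-graph on $n$ vertices. If $F$ is not interval $r$-partite, then a complete interval $r$-partite host shows that $\exo(n,F)=\Theta(n^r)$.

\subsection{An exact theorem}

Let $F$ be interval $r$-partite. A \emph{cut} in $A_i$ is the gap between two consecutive vertices of $A_i$. It divides the edges of $F$, according to their $i$th coordinates, into a \emph{lower side} and an \emph{upper side}.

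\begin{definition}
An interval $r$-partite $r$-graph is \emph{laminar} if, for any two cuts, some side of the first is disjoint from some side of the second. A \emph{corner at $i$} consists of three edges $e,f,g$ with
\[ \max(e_i,f_i)<g_i\qquad\text{and}\qquad e_{i+1}<\min(f_{i+1},g_{i+1}). \]
\end{definition}

\begin{thm}\label{exact}
Let $r\ge2$, and let $F$ be a laminar $r$-graph with $v$ vertices and no corner. Then for all $n\ge v$,
\[ \exo(n,F)=\binom nr-\binom{n-v+r}{r}. \]
\end{thm}

A failure of laminarity needs four edges and a corner needs three. So Theorem~\ref{exact} applies to every interval $r$-partite pair of edges, disjoint or not, and contains the ordered Erd\H os--Ko--Rado theorem. It also covers the larger matchings for which~\cite{AJKS} gives an exact result.

\subsection{Ordered tight trees}

A \emph{tight tree} is built from one edge by repeatedly adding an edge that consists of a new vertex and $r-1$ vertices of an old edge. An $r$-graph is \emph{tightly connected} if any two edges are joined by a sequence of edges in which consecutive members share $r-1$ vertices. For interval $r$-partite $F$ and $i\ne j$, the \emph{projection} $F_{i,j}$ is the bipartite graph $\{e_ie_j:e\in F\}$. Tight trees are tightly connected, and tight connectivity makes every projection connected. Under this last, weakest hypothesis, Theorem~\ref{exact} has a converse.

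\begin{thm}\label{ordered}
Let $r\ge2$, and let $F$ be an interval $r$-partite $r$-graph with $v>r$ vertices, all of whose projections are connected.
\begin{enumerate}
\item[(a)] If $F$ is laminar and has no corner, then $\exo(n,F)=\binom nr-\binom{n-v+r}{r}$ for all $n\ge v$.
\item[(b)] If $F$ is laminar and has a corner, then $\zo(n,F)=\Theta(n^{r-1})$ and $\exo(n,F)=\Theta(n^{r-1}\log n)$.
\item[(c)] If $F$ is not laminar, then $\exo(n,F)\ge\zo(n,F)=\Omega(n^{r-1}\log n)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{trees}
Let $T$ be an ordered $r$-uniform tight tree with $k$ edges. If $T$ is laminar and has no corner, then $\exo(n,T)=\binom nr-\binom{n-k+1}{r}$ for all $n\ge k+r-1$. Otherwise $\exo(n,T)=\Omega(n^{r-1}\log n)$.
\end{cor}

For $r=2$ this is the dichotomy of~\cite{FKMV}. To recover (\ref{old}), note that the $k-1$ transitions along $CP_k^r$ raise the coordinates $1,2,\dots,r,1,2,\dots$ in turn. The path is laminar, and it has a corner at $i$ exactly when some rise of coordinate $i+1$ precedes some rise of coordinate $i$. Thus it has no corner exactly when $k\le r+1$.

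\subsection{Convex geometric tight trees}

A convex geometric $r$-graph $F$ is \emph{cyclically $r$-partite} if its vertex set splits into arcs $A_1,\dots,A_r$, in clockwise order, so that each edge $e$ has one vertex $e_i$ in each $A_i$. Otherwise $\exc(n,F)=\Theta(n^r)$. Order each arc clockwise and read indices modulo $r$. Laminarity is defined as before, and corners may now occur at any of the $r$ indices.

\begin{thm}\label{cg}
Let $r\ge3$, and let $F$ be a tightly connected, cyclically $r$-partite $r$-graph with at least two edges. Then
\[ \exc(n,F)=\begin{cases}
\Theta(n^{r-1})&\text{if $F$ is laminar and some index has no corner,}\\
\Theta(n^{r-1}\log n)&\text{if $F$ is laminar and all $r$ indices have corners,}\\
\Omega(n^{r-1}\log n)&\text{if $F$ is not laminar.}
\end{cases} \]
\end{thm}

One corner forces a logarithm on the line, but $r$ corners are needed on the circle. This explains the two thresholds $k=r+2$ and $k=2r$ for crossing paths. The last case requires a new construction, because the host must exclude all $r$ rotations of $F$ at once.

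\subsection{Subgraphs of crossing paths}

An interval $r$-partite $r$-graph is \emph{monotone} if its edges can be listed so that each coordinate is non-decreasing or non-increasing. Monotone $r$-graphs are laminar. They include crossing matchings and all other subgraphs of crossing paths. For them we need no connectivity, but the obstruction changes.

\begin{definition}
A \emph{bend at $i$} consists of edges $e,f,g,h$, where $f=g$ is allowed, such that
\[ e_i=f_i\le g_i<h_i\qquad\text{and}\qquad e_{i+1}<f_{i+1}\le g_{i+1}=h_{i+1}. \]
\end{definition}

\begin{thm}\label{monotone}
Let $r\ge2$, and let $F$ be a monotone $r$-graph with at least two edges. Then $\exo(n,F)=\Theta(n^{r-1}\log n)$ if $F$ has a bend, and $\exo(n,F)=\Theta(n^{r-1})$ otherwise.
\end{thm}

For example, take the first, third, fifth, \dots\ edges of a $3$-uniform crossing path. The resulting loose path has extremal function $\Theta(n^2)$ if it has two, three or four edges, and $\Theta(n^2\log n)$ if it has more.

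Our proofs use two splitting theorems from~\cite{F1}; see also~\cite{F2,F3}. An ordered $r$-graph is \emph{split at $i$} if there are intervals $X_1<\dots<X_{r-1}$ such that each edge has two vertices in $X_i$ and one in each other interval. It is then separated at every index except possibly $i$.

\begin{known}\label{A}
If $\zo(n,F)=\Theta(n^{r-1})$, then $\exo(n,F)=O(n^{r-1}\log n)$.
\end{known}

\begin{known}\label{B}
For $r\ge3$ there is $c_r>0$ such that every ordered $r$-graph with $n$ vertices and $dn^{r-1}>0$ edges has, for some $m\ge r$, a split subgraph with $m$ vertices and at least $c_rdm^{r-1}$ edges.
\end{known}

\section{Proof of Theorem~\ref{exact}}

Let $s=v-r$, which is the number of cuts of $F$.

\subsection{Lower bound}

Fix $f\in F$. Its vertices divide the order into $r+1$ gaps, containing $s_0,\dots,s_r$ vertices of $F$, where $\sum s_j=s$. An $r$-subset of $[n]$ can be the image of $f$ only if its $j$th gap has at least $s_j$ elements for every $j$. There are $\binom{n-s}{r}$ such sets, and the remaining $r$-sets form an $F$-free $r$-graph.

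\subsection{Upper bound}

An \emph{$i$-line} of $H$ is a maximal nonempty set of edges that agree outside coordinate $i$. We order it by the $i$th coordinate. Let $\partial H$ be the family of $(r-1)$-sets contained in edges of $H$. The next statement gives the upper bound, and its extra generality is used later.

\begin{prop}\label{peel}
Let $r\ge1$, and let $F$ be a laminar $r$-graph with $s$ cuts. Let $H$ be an $F$-free ordered $r$-graph on $[n]$ that is separated at every index at which $F$ has a corner. Then $|H|\le s|\partial H|$. If $n\ge r+s$, then also $|H|\le\binom nr-\binom{n-s}{r}$.
\end{prop}

We delete the last edge of each line, as in~\cite{FH,F1,FKMV}. The direction is chosen by a version of the standard argument that finds a leaf in a system of compatible splits~\cite{Bu}.

\begin{proof}
We use induction on $s$. If $s=0$, then $F$ is one edge and $H$ is empty.

Let $s\ge1$, and let $S$ be minimal under inclusion among the sides of all cuts. Suppose $S$ contains two edges. Some cut separates them, so both its sides meet $S$. By laminarity one of these sides misses the complement of $S$, and is therefore a proper subset of $S$. This is a contradiction, so $S=\{g\}$ for some edge $g$. Reversing the orders of $F$ and $H$ if necessary, we may assume that $\{g\}$ is an upper side. Take the largest $i$ such that $\{g\}$ is the upper side of a cut in $A_i$. Then $g_i=\max A_i$, and no other edge contains $g_i$. We claim that
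\begin{equation}\label{room}
i=r,\quad\text{or $H$ is separated at $i$,}\quad\text{or }g_{i+1}=\min A_{i+1}.
\end{equation}
Indeed, suppose that $i<r$ and $e_{i+1}=\min A_{i+1}<g_{i+1}$ for some $e\in F$. By the choice of $i$, the upper side of the first cut in $A_{i+1}$ contains an edge $f\ne g$. Then $e,f,g$ is a corner at $i$, so $H$ is separated at $i$.

Obtain $F'$ from $F$ by identifying $g_i$ with its predecessor in $A_i$, and let $g'$ be the image of $g$. Then $F'$ is laminar and has $s-1$ cuts, and every corner of $F'$ comes from a corner of $F$ at the same index. Obtain $H'$ from $H$ by deleting the last edge of every $i$-line.

Suppose $H'$ contains a copy of $F'$, with $g'$ mapped to $h$. The $i$-line of $h$ in $H$ has a later edge $h^*$. The vertex $h^*_i$ follows the whole $i$th part of the copy. If $i<r$, it precedes the whole $(i+1)$st part, by (\ref{room}). So adding $h^*$ gives a copy of $F$. Hence $H'$ is $F'$-free. At most $|\partial H|$ edges were deleted, and the first bound follows by induction.

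For the second bound, encode the $i$-line of $e$ by $\{e_1,\dots,e_{i-1},e_{i+1}-1,\dots,e_r-1\}\subseteq[n-1]$. This shows that there are at most $\binom{n-1}{r-1}$ such lines. Every edge of $H'$ has a later edge on its line in $H$. Consequently
\[ H''=\bigl\{\{e_1,\dots,e_i,e_{i+1}-1,\dots,e_r-1\}:e\in H'\bigr\} \]
is an $r$-graph on $[n-1]$ with $|H'|$ edges, and it is separated wherever $H$ is. It is $F'$-free, since adding $1$ to the last $r-i$ parts of a copy would give a copy in $H'$. By induction,
\[ |H|\le\binom{n-1}{r-1}+\binom{n-1}{r}-\binom{n-s}{r}=\binom nr-\binom{n-s}{r}.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{ordered}}

Part (a) is a case of Theorem~\ref{exact}. For (b) and (c) we locate an obstruction in $F$ and then construct a host that avoids it.

\subsection{Folds and bends}

A \emph{step in direction $i$} joins two distinct edges of an $i$-line. A \emph{walk} is a sequence of edges joined by steps, in which consecutive steps have different directions. A shortest sequence of steps between two sets of edges is always a walk.

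A \emph{fold in direction $i$} is a walk $e^0,e^1,\dots,e^{p+1}$ with $p\ge2$ such that
\begin{itemize}
\item the first and last steps, and no others, have direction $i$;
\item $e^0_i$ and $e^{p+1}_i$ lie on the same side of $e^1_i=e^p_i$;
\item every coordinate is monotone along $e^1,\dots,e^p$.
\end{itemize}
A shortest walk along which some coordinate is not monotone is a fold. So if there is no fold, then every coordinate is monotone along every walk.

\begin{lem}\label{fold}
Let $F$ be tightly connected and interval $r$-partite.
\begin{enumerate}
\item[(i)] $F$ is laminar if and only if it has no fold.
\item[(ii)] If $r=2$ and $F$ is laminar with a corner, then $F$ has a bend.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a fold in direction $i$ whose second step has direction $j$. Then $e^1_j\ne e^p_j$. Consider a cut between these two vertices, and the cut next to $e^1_i$ on the side of $e^0_i$. The edges $e^0,e^1,e^p,e^{p+1}$ lie in the four different intersections of their sides, so $F$ is not laminar.

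Now suppose that $F$ has no fold, and let $\alpha$ be a cut in $A_i$. By connectivity, some $i$-line meets both sides of $\alpha$. If there were two, a shortest walk between them would neither begin nor end in direction $i$. Extending it at each end by a step across $\alpha$ would give a walk that crosses $\alpha$ twice, which is impossible. So the line is unique; call it $L_\alpha$. Every step across $\alpha$ lies within $L_\alpha$.

Two cuts in the same part always have disjoint sides. Let $\alpha$ and $\beta$ be cuts in different parts. Then $L_\beta$ lies in one side $U$ of $\alpha$, and $L_\alpha$ lies in one side $V$ of $\beta$. The set $F\setminus(U\cup V)$ misses both lines, so no step leaves it. By connectivity it is empty. Thus $F$ is laminar.

(ii) Let $e,f,g$ be a corner, let $\alpha$ be the cut just below $g_1$, and let $\beta$ be the cut just above $e_2$. Denote lower and upper sides by $-$ and $+$. Then
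\[ e\in\alpha^-\cap\beta^-,\qquad f\in\alpha^-\cap\beta^+,\qquad g\in\alpha^+\cap\beta^+. \]
The empty intersection found in (i) must be $\alpha^+\cap\beta^-$, so $L_\beta\subseteq\alpha^-$ and $L_\alpha\subseteq\beta^+$. Take a shortest walk from $L_\beta$ to $L_\alpha$, with ends $f'$ and $g'$, possibly equal. It crosses neither cut, so it lies in $\alpha^-\cap\beta^+$. Put an edge $e'\in L_\beta\cap\beta^-$ before it and an edge $h'\in L_\alpha\cap\alpha^+$ after it. The first step of the new walk raises coordinate $2$ and its last step raises coordinate $1$. Both coordinates are therefore non-decreasing throughout, and $e',f',g',h'$ is a bend.
\end{proof}

\subsection{The constructions}

Both constructions use the familiar graph of differences that are powers of two; see~\cite{Ta,PT,F1}.

\begin{lem}\label{powers}
If an interval $r$-partite $r$-graph on a set of integers has a bend at $i$, then it has an edge $x$ for which $x_{i+1}-x_i$ is not a power of two.
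\end{lem}

\begin{proof}
Suppose not, and let $e,f,g,h$ be the bend. The difference for $e$ is at most half that for $f$, and the difference for $h$ is at most half that for $g$. Hence
\[ e_{i+1}\le\tfrac12(f_i+f_{i+1})\le\tfrac12(g_i+g_{i+1})\le h_i, \]
contrary to separation at $i$.
\end{proof}

\begin{prop}\label{laminar}
Let $F$ be laminar with at least two edges. Then $\zo(n,F)=\Theta(n^{r-1})$ and $\exo(n,F)=O(n^{r-1}\log n)$. If $F$ has a bend, then $\exo(n,F)=\Theta(n^{r-1}\log n)$.
\end{prop}

\begin{proof}
Proposition~\ref{peel} gives $\zo(n,F)=O(n^{r-1})$. Some part of $F$ has at least two vertices, so a complete interval $r$-partite host with one vertex in that part gives the matching lower bound. Now apply Theorem~\ref{A}. If $F$ has a bend at $i$, take all $r$-sets $x\subseteq[n]$ for which $x_{i+1}-x_i$ is a power of two. This host is $F$-free by Lemma~\ref{powers}, and it has $\sum_{2^j<n}\binom{n-2^j}{r-1}=\Omega(n^{r-1}\log n)$ edges.
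\end{proof}

For (b), let $F$ have a corner at $i$. The graph $F_{i,i+1}$ is connected and laminar, and has a corner. By Lemma~\ref{fold}(ii) it has a bend. Hence so does $F$, and Proposition~\ref{laminar} applies.

For (c), some projection $F_{i,j}$ is not laminar, so it has a fold. A fold in a graph consists of four edges $xy,x'y,x'y',x''y'$, where $y\ne y'$ and $x,x''$ lie on the same side of $x'$. After reversing the fold and the orders of the two parts as needed, we have $x'<x\le x''$ and $y'<y$. Take two copies of $[m]$, with $m=\lfloor n/r\rfloor$, and join $x$ to $y$ when $y-x$ is a power of two. This graph has $\Omega(m\log m)$ edges. It has no such fold, since a fold would give
\[ x''<y'\le\tfrac12(x'+y)\le x. \]
Undo the reversals and place this graph between the $i$th and $j$th of $r$ consecutive intervals of size $m$. The transversal $r$-sets containing one of its edges form an $F$-free interval $r$-partite $r$-graph with $\Omega(n^{r-1}\log n)$ edges. \qed

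\section{Proof of Theorem~\ref{cg}}

Let $S$ be a set of vertices meeting every edge of $F$ exactly once. The index $i$ with $e_i\in S$ does not change along a step. By tight connectivity,
\begin{equation}\label{parts}
\text{every vertex set meeting each edge of $F$ exactly once is one of the arcs $A_i$.}
\end{equation}

\subsection{The laminar cases}

Opening the circle between $A_r$ and $A_1$ makes $F$ a laminar ordered $r$-graph, so $\exc(n,F)=O(n^{r-1}\log n)$ by Proposition~\ref{laminar}. No two $r$-subsets of $\mathbb Z_n$ with the same sum share $r-1$ vertices, so $\exc(n,F)\ge\frac1n\binom nr$.

Suppose some index has no corner, and let $H$ be $F$-free. Open the circle of $H$ anywhere, and let $G$ be the $m$-vertex subgraph given by Theorem~\ref{B}, split at $j$, say. Renumber the arcs of $F$ cyclically so that there is no corner at $j$, and open $F$ between $A_r$ and $A_1$. Since $G$ is separated at all other indices, Proposition~\ref{peel} gives $|G|=O(m^{r-1})$. Hence $|H|=O(n^{r-1})$.

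Suppose instead that every index has a corner. Applying Lemma~\ref{fold}(ii) to each $F_{i,i+1}$, we find a bend at every index. Take $r-1$ disjoint arcs of size $m=\lfloor n/r\rfloor$, and identify one of them, $X$, with $[m]$. The edges of the host consist of two vertices of $X$ that differ by a power of two, and one vertex from each other arc. There are $\Omega(n^{r-1}\log n)$ of them. By (\ref{parts}), a copy of $F$ has one part in each arc other than $X$, and two parts in $X$. As $r\ge3$, the copy has vertices outside $X$. So these two parts are $A_i$ and $A_{i+1}$ for some $i$, with $A_i$ before $A_{i+1}$ in $X$. This contradicts Lemma~\ref{powers} for $F_{i,i+1}$.

\subsection{Excluding all rotations of a fold}

Let $F$ be non-laminar. By Lemma~\ref{fold}(i) it has a fold $e^0,\dots,e^{p+1}$ in some direction $i$. Reflecting the circle and reversing the fold if necessary, assume that
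\begin{equation}\label{shape}
e^1_i=e^p_i<e^0_i\le e^{p+1}_i.
\end{equation}
Let $j=i+c$ be the direction of the second step, so $c\ne0$ in $\mathbb Z_r$. Put $\sigma=1$ if $e^p_j>e^1_j$, and $\sigma=-1$ if $e^p_j<e^1_j$.

Fix $d\ge1$ and put $M=2^{3d}$. Each of the $r$ parts of our first host $H_0$ is a copy of $\{1-M,\dots,M\}\times[M]\times[d]$ in lexicographic order, and so has $m=2dM^2$ vertices. For $w\in[M]^{\mathbb Z_r}$ and $\ell\in[d]^{\mathbb Z_r}$, set
\[ \lambda_t=d+\ell_t+\sigma\ell_{t+c},\qquad u_t=w_{t+c}-2^{\lambda_t}\qquad(t\in\mathbb Z_r), \]
and take the edge whose vertex in part $t$ is $(u_t,w_t,\ell_t)$. Since $1\le\lambda_t\le3d$, this is well defined, and $|H_0|=d^rM^r$.

A $t$-line is determined by $u_{t-c}$ and the pairs $(w_s,\ell_s)$ with $s\ne t$. Therefore
\begin{equation}\label{shadow}
|\partial H_0|\le r\cdot2M(dM)^{r-1}=\frac{2r}{d}|H_0|.
\end{equation}
Within a $t$-line, $\ell_t$ determines $w_t$, through the fixed value of $u_{t-c}$, and hence determines the edge. Moreover $u_t+2^{\lambda_t}=w_{t+c}$ is constant on the line. So a forward step in direction $t$ strictly decreases both $\ell_t$ and $\lambda_t$.

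We claim that $H_0$, with its parts on consecutive arcs, is $F$-free. By (\ref{parts}), a copy of $F$ sends parts to parts, shifting the indices cyclically and preserving the order within each part. The definition of $H_0$ is invariant under such shifts, so we may assume that there is no shift. Along $e^1,\dots,e^p$ the value $\ell_i$ is fixed. By the choice of $\sigma$, the value $\sigma\ell_j$ decreases at every step in direction $j$, and it is fixed at the other steps. Writing $\lambda=\lambda_i(e^1)$, we obtain $\lambda_i(e^p)\le\lambda-1$. Let $u=u_i(e^1)=u_i(e^p)$. The steps from $e^1$ to $e^0$ and from $e^p$ to $e^{p+1}$ are forward steps in direction $i$, so
\[ u_i(e^0)=u+2^\lambda-2^{\lambda_i(e^0)}\ge u+2^{\lambda-1}\ge u+2^{\lambda_i(e^p)}>u_i(e^{p+1}). \]
This contradicts (\ref{shape}) and proves the claim.

The host $H_0$ has too few edges, so we pack translates of it. Identify each part with $[m]$, in order. For $y\in[m]^r$, the translate $y+H_0$ lies in $r$ parts of size $2m$. Select each $y$ independently with probability $\rho=1/(2m|\partial H_0|)$. Keep an edge of a selected translate if it shares at least $r-1$ vertices with no edge of any other selected translate. Any given edge is in conflict with at most $m|\partial H_0|$ translates. So, given that its own translate is selected, it is kept with probability at least $1/2$. By (\ref{shadow}), some outcome keeps at least
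\[ \tfrac12\rho\, m^r|H_0|\ge\frac{d\,m^{r-1}}{8r} \]
distinct edges. Every tightly connected set of kept edges lies in one translate, so the resulting $r$-graph is $F$-free. It has $2rm=4rd\cdot64^d$ vertices. Taking the largest $d$ for which this is at most $n$ gives $m=\Theta(n)$ and $d=\Theta(\log n)$. Hence $\exc(n,F)=\Omega(n^{r-1}\log n)$. \qed

\section{Proof of Theorem~\ref{monotone}}

By Proposition~\ref{laminar}, it remains to show that $|H|=O(n^{r-1})$ whenever $F$ has no bend and $H$ is an $F$-free $r$-graph on $[n]$. We may assume that $H$ is split at some $i$. This is automatic for $r=2$ and follows from Theorem~\ref{B} for $r\ge3$. If $F$ has no corner at $i$, we are done by Proposition~\ref{peel}.

So let $F$ have a corner at $i$. Then coordinates $i$ and $i+1$ change in the same sense along the list of edges of $F$, and we may assume both are non-decreasing. Let $a_1b_1,\dots,a_qb_q$ be the distinct edges of $P=F_{i,i+1}$, in this order; here $q\ge3$. Since there is no bend, an equality $a_t=a_{t+1}$ is never followed by an equality $b_{t'}=b_{t'+1}$ with $t'>t$. Thus for some $\mu$,
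\begin{equation}\label{pivot}
a_1<\dots<a_\mu\le\dots\le a_q<b_1\le\dots\le b_\mu<\dots<b_q.
\end{equation}

\subsection{The graph case}

\begin{lem}\label{graph}
If $P$ satisfies (\ref{pivot}), then $\exo(n,P)=O(n)$.
\end{lem}

The proof follows the contraction method of Marcus and Tardos~\cite{MT}, with the grouping of edges introduced by Geneson~\cite{Ge}. The bound for a single wing below is a case of a theorem of Weidert~\cite{We}.

\begin{proof}
A \emph{right wing} is a sequence of $q^2$ edges whose right endpoints strictly increase, and whose left endpoints run through $q$ increasing values, each repeated $q$ times. We require all left endpoints to precede all right endpoints. A \emph{left wing} is its mirror image, again listed from left to right. Let $W$ consist of a left wing whose last edge is the first edge of a right wing, with all left endpoints preceding all right endpoints. Then $W$ contains $P$ and is its own mirror image. Let $\psi(n)$ be the extremal function of a wing, and $\varphi(n)$ that of $W$.

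Put $t=8q^4$. It suffices to consider powers $n$ of $t$. Divide $[n]$ into consecutive \emph{blocks} of size $t$. Given a graph $G$ on $[n]$, discard the $O(n)$ edges inside blocks. For each block $I$, scan the edges with left endpoint in $I$ by increasing right endpoint, taking edges with equal right endpoints together. Close a \emph{group} as soon as it has at least $q^2$ edges, and discard the incomplete last group. Call a group \emph{tall} if it has at least $q$ left endpoints. Every group has fewer than $q^2+t$ edges.

A group that is not tall has at most $2q^2$ edges, and contains a star of $q$ edges with a common left endpoint. Choose such a star, let $ab$ be its first edge, and represent the group by the pair $(\max I,b)$. Let $G^*$ be the graph of these representatives.

If $G$ avoids $W$, or avoids the right wing, then so does $G^*$. Indeed, given a copy in $G^*$, replace each star of the right wing by the star chosen for its first edge. The new right endpoints precede the second old one, because that belongs to a later group of the same block. Replace each edge of the left wing, if there is one, by the edge $ab$ from which it came. Left endpoints move only within distinct blocks, so we obtain a copy in $G$.

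Among any $K=q^2\binom tq$ tall groups of one block, there are $q^2$ that share $q$ left endpoints. One suitable edge from each of these gives a right wing.

Suppose first that $G$ has no right wing. Then each block has fewer than $K$ tall groups, so $|G|\le2q^2|G^*|+O(n)$. The pairs of blocks joined in $G^*$ form a graph with no right wing, and each pair carries at most $t$ edges. The pairs carrying at least $q$ edges include no $q$ pairwise crossing ones. By the theorem of Capoyleas and Pach~\cite{CP}, an ordered graph on at most $n$ vertices with no $q$ pairwise crossing edges has at most $2(q-1)n$ edges. Hence $\psi(n)\le2q^3\psi(n/t)+O(n)$, and so $\psi(n)=O(n)$.

Suppose now that $G$ is $W$-free. Divide the tall groups of each block $I$ into consecutive runs of $K$, leaving fewer than $K$ over. Take a right wing from each run, and record $(\max I,b)$, where $ab$ is its first edge. The recorded pairs are distinct. They contain no left wing, since restoring its edges and attaching the right wing of the last one would give $W$ in $G$. So there are at most $\psi(n)$ runs, and again
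\[ |G|\le2q^2|G^*|+O(n). \]
Apply the mirror image of this operation to $G^*$. The resulting $W$-free graph has at most one left endpoint and one right endpoint in each block, so it has at most $\varphi(n/t)$ edges. Therefore $\varphi(n)\le4q^4\varphi(n/t)+O(n)$, which gives $\varphi(n)=O(n)$.
\end{proof}

This settles $r=2$, so let $r\ge3$. Write an edge $x\in H$ as $(a,b,z)$, where $a=x_i$, $b=x_{i+1}$, and $z$ lists the other coordinates. Put $L_0=\lceil n^{1/(4q)}\rceil$. The edge is \emph{short} if $b-a\le L_0$, and \emph{long} otherwise.

\subsection{Short edges}

Let $G_z$ be the graph of pairs $ab$ for which $(a,b,z)$ is a short edge. By Lemma~\ref{graph}, there is a constant $C$ such that $G_z$ contains at least $|G_z|-Cn$ copies of $P$. Each copy lies in an interval of length at most $2L_0$, so there are at most $n(2L_0)^{2q}=O(n^{3/2})$ possible copies in all.

If there are more than $(C+1)n^{r-1}$ short edges, then one copy of $P$ lies in $G_z$ for $\Omega(n^{r-5/2})$ values of $z$. These values form an interval $(r-2)$-partite $(r-2)$-graph $Z$. Let $F^-$ be obtained by deleting coordinates $i$ and $i+1$ from every edge of $F$. It is laminar, so by Proposition~\ref{peel} an $F^-$-free $Z$ would have only $O(n^{r-3})$ edges. Thus $Z$ contains $F^-$ for large $n$. The unions of an edge of the copy of $P$ with an edge of the copy of $F^-$ all lie in $H$, and they contain $F$. Hence there are $O(n^{r-1})$ short edges.

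\subsection{Long edges}

The differences greater than $L_0$ are covered by $O(1)$ ranges $(L,L^2]$ with $L<n$. So we may assume that $L<b-a\le L^2$ for every edge of $H$. Divide $[n]$ into consecutive blocks of size $L$, the last possibly smaller. In every edge, $a$ and $b$ lie in different blocks. The \emph{cell} of $(a,b,z)$ consists of the block of $a$, the block of $b$, and $z$. There are at most $\lceil n/L\rceil Ln^{r-2}\le2n^{r-1}$ cells.

For a block $I$, the subgraph $H_I$ of edges with $a\in I$ is interval $r$-partite. By Proposition~\ref{peel}, $|H_I|$ is at most a constant times its number of lines. Summed over $I$, the number of lines in directions other than $i$ is $O(n^{r-1})$, and the number of $i$-lines is the number of pairs (cell, $b$) that occur in $H$. Keep one edge for each such pair. Then repeat the argument with the roles of $a$ and $b$ exchanged. We obtain $H^*\subseteq H$ such that $|H|=O(|H^*|+n^{r-1})$, and any two edges of $H^*$ in one cell differ in both $a$ and $b$.

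Consider the following kinds of move between edges of $H^*$. For $j\in[r]$, a \emph{$j$-move} is a step in direction $j$, in the sense in which coordinate $j$ changes along $F$. By the choice of $H^*$, an $i$-move takes $a$ to a later block, and an $(i+1)$-move takes $b$ to a later block. An \emph{$a$-shift} goes to an edge of the same cell with larger $a$, and a \emph{$b$-shift} to an edge of the same cell with larger $b$.

For each kind, $H^*$ is partitioned into at most $2n^{r-1}$ linearly ordered classes, and a move goes forward within a class. Hence, if $|H^*|>2Nn^{r-1}$, any prescribed sequence of $N$ kinds can be realized by successive moves. To see this, delete the last edge of every class for the final kind, and use induction on $N$.

We prescribe one batch of moves for each pair $f,f'$ of consecutive edges of $F$. Begin with a $j$-move for each $j\notin\{i,i+1\}$ such that $f_j\ne f'_j$. If the projection changes from $a_tb_t$ to $a_{t+1}b_{t+1}$, continue as follows:
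\begin{itemize}
\item if $t<\mu$, make an $i$-move, followed by a $b$-shift if $b_t<b_{t+1}$;
\item if $t\ge\mu$, make an $(i+1)$-move, followed by an $a$-shift if $a_t<a_{t+1}$.
\end{itemize}
Suppose these moves can be realized, and consider the starting edge and the edges reached at the ends of the batches. By (\ref{pivot}), each coordinate changes along these edges exactly when it changes along $F$, and in the same sense. Let $(a^*,b^*)$ be the pair corresponding to $a_\mu b_\mu$. Before this pair is reached, $b$ stays in the block of $b^*$, and afterwards $a$ stays in the block of $a^*$. So every $a$ precedes every $b$, and the edges form a copy of $F$. This contradiction gives $|H^*|=O(n^{r-1})$ and completes the proof. \qed

\section{Concluding remarks}

$\bullet$ Connectivity cannot be dropped from Theorem~\ref{ordered}. The graph of three pairwise crossing edges has a corner, yet it satisfies the formula of Theorem~\ref{exact}, by~\cite{CP}. We do not know whether Theorem~\ref{monotone} holds for every laminar $r$-graph. By Proposition~\ref{laminar}, only the upper bound in the absence of a bend is in question.

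\medskip
$\bullet$ We have not settled the question of~\cite{F1} for arbitrary forests. Let $P$ be an interval bipartite graph, and obtain a $3$-graph $F$ by adding to every edge one common vertex placed between the two parts. Considering the edges with a given middle vertex shows that $\exo(n,F)=O(n^2)$ if and only if $\zo(n,P)=O(n)$. So allowing even one disconnected projection brings in the whole problem of classifying linear $0$-$1$ matrices; see~\cite{GP} for recent work.

\medskip
$\bullet$ In the non-laminar cases of Theorems~\ref{ordered} and~\ref{cg} we give only lower bounds. In the first case of Theorem~\ref{cg} we give the order of magnitude but not the leading coefficient.

\end{document}
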